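\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\tilde{\mathsf{H}}}
\newcommand{\one}{\mathbf{1}}

\title{An Elementary Approach to Asymptotic Normality\\ of the em Estimator in Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hayashi estimates a hidden Markov model from the histogram of its output blocks by minimizing a divergence between transition matrices. His main theorem states that the error is asymptotically Gaussian, with covariance equal to the inverse of the projective Fisher information. We give a short proof of this theorem. One inequality, obtained from a calculation with square matrices and Pinsker's inequality, shows both that the information matrix is invertible and that the minimizer lies near the true parameter. The implicit function theorem and the delta method finish the proof. For the more general partial observation model, we show that the Gaussian limit holds exactly when the estimator is consistent, and that the original regularity conditions do not ensure consistency in that generality.
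\end{abstract}

\section{Introduction}\label{s1}
Transition matrices have an information geometry of their own, which goes back to Nakagawa and Kanaya \cite{NK} and Nagaoka \cite{Nag}. Hayashi and Watanabe \cite{HW} used it to construct efficient estimators for fully observed Markov chains. The paper \cite{Hay} extended the method to a chain of which only some sample means are observed, and then to the hidden Markov model. Its estimator is the minimizer sought by the em-algorithm, so we call it the em estimator. Its main result, \cite[Theorem 2.3]{Hay}, stated precisely as \cite[Theorem 7.2]{Hay}, gives the limit distribution of this estimator in the hidden Markov model.\footnote{Numbers of statements in \cite{Hay} refer to the arXiv version.}

The proof in \cite{Hay}, which is the only one known to us, has two parts. The first computes the covariance through a block factorization of the Fisher information of all the variables, including the unobserved ones. The second shows that the projective Fisher information is invertible. For this it imports from the paper \cite{LEH} a classification of the tangent directions that leave the output process unchanged.

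In this paper, we shorten the first part and replace the second. The minimum over the unobserved variables is attained by tilting the observed ones, which reduces the covariance calculation to weighted least squares. In place of the tangent space theory, we bound the distance from any parameter to the true one in terms of the function being minimized. Invertibility is a special case of this bound. The same bound gives consistency, which the argument of \cite{Hay} uses without proof.

The ingredients have a long history. Tilting is the usual form of an information projection \cite{Csi,Nag}, and Kitamura and Stutzer \cite{KS} based an estimator on it. Treating a minimum distance estimator as a smooth function of sample means is classical \cite{Fer}, and the covariance that we obtain is that of the optimally weighted method of moments \cite{Han}. Birch \cite{Bir} stressed that such arguments need a proof of consistency.

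On the algebraic side, equivalent hidden Markov models were described by linear maps between their state spaces in \cite{IAK}. Spectral methods recover the parameters by diagonalizing matrices of word probabilities \cite{MR,HGKD}. Our Lemma \ref{L-stab} applies these two ideas with an error term, and the commutator relations of \cite{LEH} are an infinitesimal form of its relations \eqref{sim}. Exact identifiability was derived from Kruskal's theorem in \cite{AMR,AHL}; the paper \cite{AHL} needs only distinct output distributions and an ergodic transition matrix of full rank, and also treats nonstationary initial distributions. Other quantitative forms of identifiability appear in \cite{BCV,PLRH}. None of these results is assumed below. Apart from textbook facts, we use only the standard properties of exponential families in Proposition \ref{P-basic}.

Section \ref{s2} outlines the results, and Section \ref{s3} recalls exponential families of transition matrices. Section \ref{s4} treats the partial observation model. Section \ref{s5} contains the two facts that we need about hidden Markov models, and Section \ref{s6} derives the main theorem from them. Section \ref{s7} compares the two proofs. Appendix \ref{A1} proves the statements of Section \ref{s4}. Appendix \ref{A2}, which the main theorem does not need, examines consistency in the general model.

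\section{Summary of results}\label{s2}
\subsection{Partial observation model}
Here the true transition matrix lies in a subfamily, indexed by $\theta\in\Theta\subset\bR^r$, of an exponential family, and we observe the sample means of $m$ of the generators. The em estimator $\hat\theta_n$ minimizes the divergence from the set of transition matrices that reproduce these means. We denote the true parameter by $\theta_o$ and the projective Fisher information at $\theta_o$ by $\tH$. The definitions are in Section \ref{s4}.

\begin{theorem}\label{T-sum1}
Suppose that $\Theta$ is open and that the Jacobi matrix of the observed expectations has rank $r$ at $\theta_o$. Then $\sqrt n(\hat\theta_n-\theta_o)$ converges in distribution to $N(0,\tH^{-1})$ if and only if $\hat\theta_n$ is consistent. In this case, $2n$ times the minimum divergence converges in distribution to $\chi^2_{m-r}$.
\end{theorem}

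The corresponding statements \cite[Theorems 4.2 and 4.3]{Hay} do not mention consistency. It cannot be left out: Appendix \ref{A2} gives a model that satisfies all the hypotheses of \cite[Theorem 4.2]{Hay} and whose global minimizer is inconsistent.

\subsection{Hidden Markov model}
For the hidden Markov model no hypothesis has to be added. We observe the frequencies of the output words of a fixed length $k$.

\begin{theorem}\label{T-sum2}
Under the hypotheses of \cite[Theorem 7.2]{Hay}, the matrix $\tH$ is invertible and $\sqrt n(\hat\theta_n-\theta_o)$ converges in distribution to $N(0,\tH^{-1})$.
\end{theorem}

The precise statement is Theorem \ref{T-main}. It imposes the nondegeneracy conditions only at $\theta_o$, and it includes the existence and uniqueness of the minimizer and the $\chi^2$ limit.

\section{Exponential families of transition matrices}\label{s3}
Let $K(z|z')$ be an irreducible transition matrix on a finite set $\cZ$, where $z'$ is the old state. Functions of $(z,z')$ are considered on the support of $K$. Let $\cN$ be the space of functions of the form $F(z)-F(z')+c$. Such a function has mean $c$ under every stationary process.

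Fix generators $g=(g_1,\dots,g_l)$ that are linearly independent modulo $\cN$. For $\alpha\in\bR^l$, let $e^{\phi(\alpha)}$ be the Perron--Frobenius eigenvalue of the matrix $K(z|z')e^{\alpha\cdot g(z,z')}$, and let $\rho_\alpha$ be a positive eigenvector of its transpose. The exponential family consists of the transition matrices
\begin{equation}\label{expfam}
K_\alpha(z|z'):=K(z|z')\,e^{\alpha\cdot g(z,z')-\phi(\alpha)}\,\frac{\rho_\alpha(z)}{\rho_\alpha(z')}.
\end{equation}
A positive eigenvector is unique up to scale. Hence $K_\alpha$ is the only transition matrix with the support of $K$ such that
\begin{equation}\label{char}
\log(K_\alpha/K)-\alpha\cdot g\in\cN .
\end{equation}
We write $\Rightarrow$ for convergence in distribution.

\begin{proposition}[{\cite{Nag}, \cite[Section 4 and Theorem 8.2]{HW}}]\label{P-basic}
The function $\phi$ is smooth, $\nabla\phi(\alpha)$ is the stationary mean of $g$ under $K_\alpha$, and $\nabla^2\phi(\alpha)$ is positive definite. For a chain $(Z_i)$ with transition matrix $K_\alpha$ and any initial distribution,
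\[
\sqrt n\Big(\frac1n\sum_{i=1}^n g(Z_{i+1},Z_i)-\nabla\phi(\alpha)\Big)\Rightarrow N\big(0,\nabla^2\phi(\alpha)\big).
\]
\end{proposition}

The divergence $D(\alpha\|\beta)$ is the stationary mean of $\log(K_\alpha/K_\beta)$ under $K_\alpha$. It is an average of relative entropies, so it is nonnegative. By \eqref{expfam},
\begin{equation}\label{breg}
D(\alpha\|\beta)=\phi(\beta)-\phi(\alpha)-(\beta-\alpha)\cdot\nabla\phi(\alpha).
\end{equation}

\section{Partial observation model}\label{s4}
Write $l=l_1+l_2+l_3$, $m=l_1+l_2$ and $r=l_2+l_3$. Let $P:\bR^l\to\bR^m$ be the projection to the first $m$ coordinates. The observed generators are $f:=Pg$, and $\bar f_n$ is their sample mean over $n$ transitions. For $\theta\in\bR^r$ and $t\in\bR^m$, put
\begin{gather}
\beta_\theta:=(0,\theta)\in\bR^l,\qquad \mu(\theta):=P\nabla\phi(\beta_\theta),\nonumber\\
M(t,\theta):=\inf\{D(\alpha\|\beta_\theta): P\nabla\phi(\alpha)=t\},\label{defM}
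\end{gather}
where $\inf\emptyset=\infty$. Thus $M$ is the divergence minimized over the $l_3$ unobserved expectation parameters. The model is $\{K_{\beta_\theta}\}_{\theta\in\Theta}$ for an open set $\Theta\subset\bR^r$, and the estimator of \cite{Hay} is
\begin{equation}\label{est}
\hat\theta_n:=\argmin_{\theta\in\Theta}M(\bar f_n,\theta),
\end{equation}
with any choice among ties. We call it consistent if it exists with probability tending to one and converges in probability to the true parameter $\theta_o\in\Theta$.

Put $\mu_o:=\mu(\theta_o)$, and let $A$ be the $m\times r$ Jacobi matrix of $\mu$ at $\theta_o$. With $H:=\nabla^2\phi(\beta_{\theta_o})$, the matrix $\Sigma:=PHP^T$ is positive definite, and Proposition \ref{P-basic} gives
\begin{equation}\label{clt}
\sqrt n(\bar f_n-\mu_o)\Rightarrow N(0,\Sigma).
\end{equation}
Split $J:=H^{-1}$ into blocks according to $\bR^l=\bR^m\oplus\bR^{l_3}$. The projective Fisher information is defined in \cite{Hay} as $\tH:=A^T(J_{11}-J_{12}J_{22}^{-1}J_{21})A$. By the formula for the inverse of a block matrix, the middle factor is $\Sigma^{-1}$, that is,
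\begin{equation}\label{fisher}
\tH=A^T\Sigma^{-1}A .
\end{equation}
In particular, $\tH$ is invertible if and only if $A$ has rank $r$. The next two statements are proved in Appendix \ref{A1}, each by one application of the implicit function theorem.

\begin{lemma}\label{L-quad}
The function $M$ is finite and smooth near $(\mu_o,\theta_o)$, and
\begin{equation}\label{quad}
2M(\mu_o+u,\theta_o+v)=(u-Av)^T\Sigma^{-1}(u-Av)+O(|u|^3+|v|^3).
\end{equation}
\end{lemma}

\begin{theorem}\label{T-local}
Suppose that $A$ has rank $r$. Then there is a closed ball $B\subset\Theta$ centered at $\theta_o$ such that, for all $t$ near $\mu_o$, the function $M(t,\cdot)$ has a unique minimizer $\tau(t)$ on $B$. Moreover,
\[
\sqrt n\big(\tau(\bar f_n)-\theta_o\big)\Rightarrow N(0,\tH^{-1}),\qquad
2nM\big(\bar f_n,\tau(\bar f_n)\big)\Rightarrow\chi^2_{m-r}.
\]
\end{theorem}

Theorem \ref{T-sum1} follows. If $\hat\theta_n$ is consistent, then with probability tending to one it lies in $B$ and so equals $\tau(\bar f_n)$. Conversely, the Gaussian limit implies consistency.

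\section{Hidden Markov model}\label{s5}
\subsection{Approximate equivalence}
Let $\cX=\{1,\dots,d\}$ be the set of hidden states and $\cY=\{1,\dots,q\}$ the set of outputs, where $d,q\ge2$. A pair $(W,V)$ of transition matrices defines a process in which, given the past, $(X_i,Y_i)=(x,y)$ with probability $W(x|X_{i-1})V(y|X_{i-1})$. The pair is called positive if all its entries are positive.

Let $\Delta_y$ be the diagonal matrix with entries $V(y|x)$, $x\in\cX$, so that $\sum_y\Delta_y=I$. Let $\one$ be the column vector of ones. If $X_0$ has distribution $\pi$, the output begins with the word $w=y_1\cdots y_j$ with probability
\[
p(w)=\one^TG_w\pi,\qquad G_w:=W\Delta_{y_j}\cdots W\Delta_{y_1}.
\]
Now fix a positive pair $(W,V)$, and let $\pi$ be the stationary distribution of $W$. The conditions of \cite[Theorem 7.2]{Hay} read as follows, with positive integers $k_1$ and $k_2$.
\begin{description}
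\item[F1] The rows $\one^TG_u$ with $u\in\cY^{k_1}$ span $\bR^d$, and so do the columns $G_v\pi$ with $v\in\cY^{k_2}$.
\item[F2] The distributions $V(\cdot|x)$, $x\in\cX$, are pairwise distinct.
\item[F3] $k\ge k_1+k_2+1$.
\end{description}
The least $k_1$ and $k_2$ allowed by {\bf F1} are the integers $k_{(W,V)}$ and $k_{(\pi,(W,V))}$ of \cite{Hay}. Admitting shorter words does not enlarge either span, because $\sum_y\one^TG_y=\one^T$ and $\sum_yG_y\pi=\pi$.

\begin{lemma}\label{L-stab}
Under {\bf F1}--{\bf F3}, there are $\varepsilon_0,C>0$ with the following property. Let $p'$ be the word probabilities of any pair $(W',V')$ on the same sets, with any initial distribution $\pi'$. If
\[
\varepsilon:=\sum_{w\in\cY^k}|p'(w)-p(w)|<\varepsilon_0,
\]
then, after a relabeling of the hidden states of $(W',V')$, all entries of $W'-W$ and $V'-V$ are at most $C\varepsilon$ in absolute value.
\end{lemma}

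\begin{proof}
We write $\approx$ for equality up to $O(\varepsilon)$. All constants are independent of $(W',V',\pi')$. Summing over the last letters gives $p'(w)\approx p(w)$ for every word of length at most $k$.

\smallskip\noindent{\it Step 1 (The two pairs are nearly similar):}\quad
By {\bf F1}, we can choose words $u_1,\dots,u_d\in\cY^{k_1}$ and $v_1,\dots,v_d\in\cY^{k_2}$ such that the matrix $L$ with rows $\one^TG_{u_i}$ and the matrix $R$ with columns $G_{v_j}\pi$ are invertible. The columns of $R$ lie in the range of $W$, so $W$ is also invertible. Form $L'$ and $R'$ from $(W',V',\pi')$ with the same words. The entries of $\one^TR$, $LR$ and $LW\Delta_yR$ are $p(v_j)$, $p(v_ju_i)$ and $p(v_jyu_i)$, and likewise with primes. Hence {\bf F3} gives
\[
\one^TR'\approx\one^TR,\qquad L'R'\approx LR,\qquad L'W'\Delta'_yR'\approx LW\Delta_yR.
\]
Put $T:=R'R^{-1}$, $S:=L^{-1}L'$ and $\tilde S:=W^{-1}SW'$. These matrices are bounded, since the entries of $L'$, $R'$ and $W'$ lie in $[0,1]$. The three relations become
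\[
\one^TT\approx\one^T,\qquad ST\approx I,\qquad \tilde S\Delta'_yT\approx\Delta_y .
\]
Summing the last one over $y$ gives $\tilde ST\approx I$, that is, $SW'T\approx W$. For small $\varepsilon$, the relation $ST\approx I$ keeps $|\det T|$ above a positive constant. So $T^{-1}$ is bounded and $S\approx T^{-1}\approx\tilde S$. We conclude that
\begin{equation}\label{sim}
\one^TT\approx\one^T,\qquad \Delta'_yT\approx T\Delta_y,\qquad W'T\approx TW .
\end{equation}

\noindent{\it Step 2 ($T$ is nearly a permutation matrix):}\quad
One of the $d!$ products in the expansion of $\det T$ is bounded away from zero. Since $T$ is bounded, each factor of this product is bounded away from zero. Relabeling the primed states permutes the rows of $T$ and preserves \eqref{sim}, so we may assume that these factors are the diagonal entries. The middle relation of \eqref{sim} says that
\[
T_{xx'}\big(V'(y|x)-V(y|x')\big)\approx0\qquad\text{for all }x,x',y .
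\]
Taking $x=x'$ gives $V'\approx V$. For $x\ne x'$, {\bf F2} provides $y$ with $V(y|x)\ne V(y|x')$, so $T_{xx'}\approx0$ when $\varepsilon$ is small. The first relation of \eqref{sim} now gives $T\approx I$, and the last gives $W'\approx W$.
\end{proof}

\subsection{Parametrization}
We use the coordinates of \cite[Example 1]{Hay}. Let $\cH$ be the space of functions of the form $a(x,x')+b(y,x')$ that vanish when $(x,y)=(d,q)$. It has dimension $r=d(d+q-2)$, with basis
\begin{equation}\label{basis}
\delta_{y,j}\ \ (j<q),\qquad \delta_{x',i}\delta_{y,j}\ \ (i<d,\ j<q),\qquad \delta_{x',i}\delta_{x,j}\ \ (i\le d,\ j<d).
\end{equation}
Let $h_\theta\in\cH$ have coordinates $\theta\in\bR^r$. Fix a positive pair $(W_*,V_*)$, and define $(W_\theta,V_\theta)$ by
\begin{equation}\label{pair}
W_\theta(x|x')V_\theta(y|x')=W_*(x|x')V_*(y|x')\,e^{h_\theta(x,y,x')+F(x)-F(x')+c},
\end{equation}
where $F$ and $c$ make the right side sum to one over $(x,y)$. This requirement says that $e^F$ is a positive left eigenvector of the matrix $\sum_yW_*V_*e^{h_\theta}$ with eigenvalue $e^{-c}$, so it determines the right side. For each $x'$, the right side is a function of $x$ times a function of $y$, and therefore defines a unique pair.

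\begin{lemma}\label{L-chart}
The map $\theta\mapsto(W_\theta,V_\theta)$ is a bijection from $\bR^r$ onto the set of positive pairs, and its inverse is smooth.
\end{lemma}

\begin{proof}
Given a positive pair $(W,V)$, put $\Lambda:=\log(WV/W_*V_*)$, which has the form $a(x,x')+b(y,x')$. By \eqref{pair}, the pair has parameter $\theta$ if and only if $h_\theta=\Lambda-F(x)+F(x')-c$ for some $F$ and $c$. This function belongs to $\cH$ if and only if $\Lambda(d,q,x')=F(d)-F(x')+c$ for all $x'$. The solutions are $c=\Lambda(d,q,d)$ and $F=-\Lambda(d,q,\cdot)+\mathrm{const}$. So there is exactly one $\theta$, and it is linear in $\Lambda$.
\end{proof}

\section{Estimation in the hidden Markov model}\label{s6}
\subsection{Reduction to the partial observation model}\label{s6-1}
We recall the setting of \cite[Example 2]{Hay}. Take $\cZ=(\cX\times\cY)^{k-1}$. A transition drops the oldest letter and appends a new one, so it is a block $(\omega_1,\dots,\omega_k)$ of letters $\omega_i=(x_i,y_i)$. Let $K$ give this transition the probability $W_*(x_k|x_{k-1})V_*(y_k|x_{k-1})$. Then $K$ is irreducible.

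The observed generators $f$ form a basis of the functions of $(y_1,\dots,y_k)$ that vanish when $y_k=q$, so $m=q^k-q^{k-1}$. The last $r$ generators are the functions \eqref{basis}, evaluated at $(x,y,x')=(x_k,y_k,x_{k-1})$. The two lists share the $l_2=q-1$ functions $\delta_{y_k,j}$. This setting has the following three properties.

\begin{description}
\item[(1)] \emph{The generators are linearly independent modulo $\cN$.}
They are independent as functions, as one sees by setting first $y_k=q$ and then $x_{k-1}=d$. They all vanish when $\omega_k$ equals $\omega_*:=(d,q)$. Suppose that $F(\omega_2,\dots,\omega_k)-F(\omega_1,\dots,\omega_{k-1})+c$ also vanishes whenever $\omega_k=\omega_*$. The constant block gives $c=0$, and appending $\omega_*$ repeatedly shows that $F$ is constant. So this function is zero.

\item[(2)] \emph{For stationary processes on $\cY$, the law of $k$ consecutive letters is a fixed affine function of the mean of $f$.}
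The same argument on the alphabet $\cY$ shows that the functions $F(y_2,\dots,y_k)-F(y_1,\dots,y_{k-1})+c$ form a space of dimension $q^{k-1}$ that meets the span of $f$ only in zero. Since $m+q^{k-1}=q^k$, the indicator of each word is the sum of such a function and a linear combination of the components of $f$. Now take means.

\item[(3)] \emph{The chain $K_{\beta_\theta}$ appends letters according to the pair $(W_\theta,V_\theta)$.}
This follows from \eqref{pair} and \eqref{char}.
\end{description}

Thus Section \ref{s4} applies, with $\bar f_n=\frac1n\sum_{i=1}^nf(Y_i,\dots,Y_{i+k-1})$.

\subsection{Asymptotic error}
The following inequality is the center of the proof. The injectivity assumed in it is Condition {\bf C2} of \cite{Hay}, and the openness is part of Condition {\bf C1}.

\begin{lemma}\label{L-bound}
Suppose that $\Theta$ is open, that $\mu$ is injective on $\Theta$, and that {\bf F1}--{\bf F3} hold at $\theta_o\in\Theta$. Then there are $\varepsilon_1,C>0$ such that, for $t\in\bR^m$ and $\theta\in\Theta$,
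\begin{equation}\label{bound}
|\theta-\theta_o|\le C\Big(|t-\mu_o|+\sqrt{M(t,\theta)}\Big)
\end{equation}
whenever the quantity in parentheses is less than $\varepsilon_1$.
\end{lemma}

\begin{proof}
Take $\alpha$ with $P\nabla\phi(\alpha)=t$, and put $\varepsilon:=|t-\mu_o|+\sqrt{D(\alpha\|\beta_\theta)}$. By \eqref{defM}, it suffices to show that $|\theta-\theta_o|=O(\varepsilon)$ for small $\varepsilon$, uniformly in $\alpha$ and $\theta$.

Start two chains from the stationary distribution of $K_\alpha$. Run the first with $K_\alpha$ and the second with $K_{\beta_\theta}$, for $k$ steps each. The relative entropy between the two path laws is $kD(\alpha\|\beta_\theta)$. Let $Q$ and $p'$ be the respective laws of the $k$ new outputs, and let $p$ be the true stationary law on $\cY^k$. Pinsker's inequality $\|Q_1-Q_2\|_1^2\le2\,\mathrm{KL}(Q_1\|Q_2)$ and property (2) give
\[
\|p'-p\|_1\le\|p'-Q\|_1+\|Q-p\|_1\le\sqrt{2kD(\alpha\|\beta_\theta)}+O(|t-\mu_o|)=O(\varepsilon).
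\]
By property (3), $p'$ is the output law of $(W_\theta,V_\theta)$ for some initial distribution. So Lemma \ref{L-stab} puts a relabeling of this pair within $O(\varepsilon)$ of the true pair. By Lemma \ref{L-chart}, the relabeled pair has a parameter $\theta'$ with $|\theta'-\theta_o|=O(\varepsilon)$, and $\theta'\in\Theta$ for small $\varepsilon$. Relabeling does not change the stationary output law, so $\mu(\theta')=\mu(\theta)$. Injectivity gives $\theta'=\theta$.
\end{proof}

We can now prove Theorem \ref{T-sum2} in its precise form.

\begin{theorem}\label{T-main}
In the setting of Section \ref{s6-1}, suppose that $\Theta$ is open, that $\mu$ is injective on $\Theta$, and that {\bf F1}--{\bf F3} hold at the true parameter $\theta_o\in\Theta$. Then $\tH$ is invertible. For any initial distribution, the minimizer \eqref{est} exists and is unique with probability tending to one, and
\[
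\sqrt n(\hat\theta_n-\theta_o)\Rightarrow N(0,\tH^{-1}),\qquad 2nM(\bar f_n,\hat\theta_n)\Rightarrow\chi^2_{m-r}.
\]
\end{theorem}

\begin{proof}
Since $M(\mu(\theta),\theta)=0$, the choice $t=\mu(\theta)$ in \eqref{bound} gives $|\theta-\theta_o|\le C|\mu(\theta)-\mu_o|$ for $\theta$ near $\theta_o$. Hence $|v|\le C|Av|$ for all $v\in\bR^r$. So $A$ has rank $r$, and $\tH$ is invertible by \eqref{fisher}.

Take $B$ and $\tau$ from Theorem \ref{T-local}. By Lemma \ref{L-quad}, $M(t,\theta_o)\to0$ as $t\to\mu_o$. Hence, for $t$ near $\mu_o$, \eqref{bound} shows that every $\theta\in\Theta$ with $M(t,\theta)\le M(t,\theta_o)$ lies in $B$. For such $t$, the point $\tau(t)$ is the unique minimizer on the whole of $\Theta$. By \eqref{clt}, $\hat\theta_n=\tau(\bar f_n)$ with probability tending to one, and Theorem \ref{T-local} gives both limits.
\end{proof}

\begin{remark}
The arbitrary initial distribution in Lemma \ref{L-stab} is what allows $\Theta$ to be unbounded. The second chain in the proof of Lemma \ref{L-bound} is never compared with its own stationary version, so we need no control of its mixing time.
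\end{remark}

\section{Conclusion}\label{s7}
We have derived the limit distribution of the em estimator from the expansion \eqref{quad} and the inequality \eqref{bound}. Table \ref{tab} shows what they replace.

\begin{table}[ht]
\caption{Comparison of the two proofs}\label{tab}
\begin{center}
\begin{tabular}{|p{0.19\textwidth}|p{0.39\textwidth}|p{0.31\textwidth}|}
\hline
 & Proof in \cite{Hay} & This paper\\
\hline
Covariance & Block factorization of $H^{-1}$ and changes of coordinates & Delta method with $\tH=A^T\Sigma^{-1}A$\\
\hline
Invertibility of $\tH$ & Local equivalence theory of \cite{LEH} & \eqref{bound} with $t=\mu(\theta)$\\
\hline
Consistency & Used without proof & \eqref{bound} with $t=\bar f_n$\\
\hline
\end{tabular}
\end{center}
\end{table}

The constant in \eqref{bound} involves $L^{-1}$, $R^{-1}$, $W^{-1}$ and the distances between the columns of $V$. Like the original theorem, our result therefore says nothing about singular points, where {\bf F1} or {\bf F2} fails.

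\appendix

\section{Proofs for Section \ref{s4}}\label{A1}
\begin{proof}[Proof of Lemma \ref{L-quad}]
Write $t=\mu_o+u$ and $\theta=\theta_o+v$, and consider the equation
\[
P\nabla\phi(\beta_\theta+P^Ts)=t
\]
for $s\in\bR^m$. It holds when $s$, $u$ and $v$ vanish, and there the derivatives of the left side in $s$ and $\theta$ are $\Sigma$ and $A$. The implicit function theorem gives a smooth solution
\[
s=\Sigma^{-1}(u-Av)+O(|u|^2+|v|^2).
\]
Put $\gamma:=\beta_\theta+P^Ts$. For every $\alpha$ with $P\nabla\phi(\alpha)=t$, \eqref{breg} gives
\[
D(\alpha\|\beta_\theta)-D(\alpha\|\gamma)-D(\gamma\|\beta_\theta)
=s\cdot\big(P\nabla\phi(\alpha)-P\nabla\phi(\gamma)\big)=0 .
\]
Since $D(\alpha\|\gamma)\ge0$, the infimum \eqref{defM} is attained at $\gamma$. So $M(t,\theta)=D(\gamma\|\beta_\theta)$ is smooth. Taylor's formula in \eqref{breg} gives $2D(\gamma\|\beta_\theta)=s^T\Sigma s+O\big(|s|^2(|s|+|v|)\big)$, which proves \eqref{quad}.
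\end{proof}

\begin{proof}[Proof of Theorem \ref{T-local}]
By \eqref{quad} and \eqref{fisher}, at $(\mu_o,\theta_o)$ we have
\[
\nabla_\theta M=0,\qquad \nabla^2_\theta M=\tH>0,\qquad \partial_t\nabla_\theta M=-A^T\Sigma^{-1}.
\]
Choose $B$ so small that $M(t,\cdot)$ is strictly convex on $B$ for all $t$ near $\mu_o$. The implicit function theorem gives a smooth solution $\tau(t)$ of $\nabla_\theta M(t,\tau(t))=0$, with
\[
\tau(\mu_o+u)=\theta_o+\tH^{-1}A^T\Sigma^{-1}u+O(|u|^2).
\]
For $t$ near $\mu_o$ it lies in $B$, so it is the unique minimizer on $B$. By \eqref{clt} and the delta method, $\sqrt n(\tau(\bar f_n)-\theta_o)$ has a centered Gaussian limit with covariance $\tH^{-1}A^T\Sigma^{-1}A\tH^{-1}=\tH^{-1}$. Substituting $\tau$ into \eqref{quad} gives
\begin{equation}\label{minval}
2M\big(\mu_o+u,\tau(\mu_o+u)\big)=|\Pi\Sigma^{-1/2}u|^2+O(|u|^3),\qquad
\Pi:=I-\Sigma^{-1/2}A\tH^{-1}A^T\Sigma^{-1/2}.
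\end{equation}
Here $\Pi$ is the orthogonal projection whose kernel is the range of $\Sigma^{-1/2}A$. Its rank is $m-r$, so \eqref{clt} gives the $\chi^2$ limit.
\end{proof}

\section{Consistency in the general partial observation model}\label{A2}
The hypotheses {\bf C1}--{\bf C3} of \cite[Theorem 4.2]{Hay} are that $\Theta$ is open and connected, that $\mu$ is injective on $\Theta$, and that its Jacobi matrix has rank $r$ throughout $\Theta$.

They do give consistency if the minimization \eqref{est} is restricted to any compact neighborhood $\Theta_0\subset\Theta$ of $\theta_o$. Indeed, $D(\alpha\|\beta_\theta+P^Ts)\ge0$ and \eqref{breg} imply that, for $\theta\in\Theta_0$ and $|s|\le1$,
\[
M(t,\theta)\ge s\cdot t-\phi(\beta_\theta+P^Ts)+\phi(\beta_\theta)\ge s\cdot(t-\mu(\theta))-C|s|^2 .
\]
So $t\to\mu_o$ and $M(t,\theta)\le M(t,\theta_o)$ force $\mu(\theta)\to\mu_o$, and then $\theta\to\theta_o$ by compactness and injectivity. As in the proof of Theorem \ref{T-main}, the minimizer is $\tau(t)$ for $t$ near $\mu_o$.

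Without this restriction, consistency can fail. Let $\cZ=\{0,1,2,3\}\times\{0,1\}$. Let $K$ draw the new state $(j,e)$ independently of the old one, with $j\sim\mathrm{Bin}(3,1/2)$ and $e$ an independent fair bit. Put $\kappa(p):=(3p-1)(3p-2)$. The probabilities of $\mathrm{Bin}(3,p)$ form a basis of the polynomials in $p$ of degree at most three. So there are functions $g_1(j)$ and $g_2(j)$ whose means under $\mathrm{Bin}(3,p)$ are $\kappa(p)$ and $p\kappa(p)$. Take $g_3=e$, $g_4=j$ and $(l_1,l_2,l_3)=(2,1,1)$. These generators are independent modulo $\cN$, because $1,p,\kappa,p\kappa$ are linearly independent and a function of the new state alone lies in $\cN$ only if it is constant.

Under $K_{\beta_\theta}$ the states are independent, with $e\sim\mathrm{Bin}(1,w)$ and $j\sim\mathrm{Bin}(3,p)$, where
\[
\theta=\Big(\log\frac{w}{1-w},\ \log\frac{p}{1-p}\Big),\qquad \mu(\theta)=\big(\kappa(p),\,p\kappa(p),\,w\big).
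\]
Let $\Theta$ be the half-plane $\{p>1/3\}$. On $\Theta$ the map $\mu$ is injective, since $p=\mu_2/\mu_1$ unless $\mu_1=0$, in which case $p=2/3$. Its Jacobi matrix has rank two because $\kappa$ has simple roots. Thus {\bf C1}--{\bf C3} hold.

Let the true parameter $\theta_o$ correspond to $(w,p)=(1/2,2/3)$, and let $\theta_1$ be the boundary point corresponding to $(1/2,1/3)$. Then $\mu(\theta_1)=\mu_o$. Let $u_1$ be the derivative of $\mu$ at $\theta_1$ in the inward direction $v_1=(0,1)$. It is a nonzero multiple of $(3,1,0)$, whereas the range of $A$ is spanned by $(3,2,0)$ and $(0,0,1)$. Hence $c:=|\Pi\Sigma^{-1/2}u_1|^2>0$.

Consider the event $|\sqrt n(\bar f_n-\mu_o)-u_1|<\delta$, whose probability has a positive limit by \eqref{clt}. The proof of Lemma \ref{L-quad} applies at every point of $\bR^r$, and in particular at $\theta_1$. Together with \eqref{minval}, it shows that on this event, for small $\delta$,
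\[
2nM\big(\bar f_n,\theta_1+v_1/\sqrt n\big)\le C\delta^2+o(1),\qquad
2n\min_{\theta\in B}M(\bar f_n,\theta)\ge c/2-o(1),
\]
where $C$ does not depend on $\delta$. Fix $\delta$ with $C\delta^2<c/2$. For large $n$, no minimizer over $\Theta$ lies in $B$ on this event. So $\hat\theta_n$ is not consistent, and $\sqrt n(\hat\theta_n-\theta_o)$ has no limit distribution.

\end{document}
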